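\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\Oe}{{\Omega^\ep}}
\newcommand{\Ge}{{\Gamma_G^\ep}}
\newcommand{\OG}{{\Omega\times\Gamma_G}}
\newcommand{\q}{\mathbf q}
\newcommand{\Q}{\mathbf Q}
\newcommand{\y}{\mathbf y}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\Mx}{\mathsf M}
\newcommand{\Ox}{\mathsf O}
\newcommand{\Cor}{\mathcal C}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Optimal error estimates for the homogenization of precipitation and dissolution in porous media}
\author{Claude}
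\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the error between a pore scale model for precipitation and dissolution in an $\ep$-periodic medium and its Darcy scale limit, which was derived without a rate by Kumar, Neuss-Radu and Pop. If the Dirichlet boundary consists of entire faces of the cubic sample, then the solute, the precipitate and the discontinuous dissolution rate all converge with order $\ep$. This order is optimal for every grain shape. For a polygonal Dirichlet boundary we obtain every order below one. For a general one, strong convergence still holds but can be arbitrarily slow.

The results need neither a uniform bound for the Stokes velocity nor compatible initial data. They cover any number of solutes and minerals, with different diffusion coefficients and non-monotone precipitation rates.
\end{abstract}

\section{Introduction}
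In this paper we determine the accuracy of the Darcy scale model for precipitation and dissolution introduced in \cite{KDH}. Kumar, Neuss-Radu and Pop \cite{KNP} showed that it is the limit of the pore scale model of \cite{DP,NPR} as the period $\ep$ of the medium tends to zero. Their proof uses compactness and gives no rate. We prove an error bound of order $\ep$, under weaker assumptions on the data, and show that it cannot be improved.

In the pore scale model, a Stokes flow carries dissolved ions around fixed solid grains. On the grain surfaces the ions form a precipitate, which dissolves at a constant rate as long as any is left. The dissolution rate therefore jumps when the precipitate is exhausted, and it is described by the Heaviside graph.

The result of \cite{KNP} has been extended in several directions. Ghosh and Mahato treat two solutes with different diffusion coefficients, with an unsteady flow in \cite{GM2} and without flow in \cite{GM1}. The latter work is the closest to ours. It proves convergence in $C([0,T];L^2)$ and strong convergence of the corrected gradients, again without a rate. Evolving grains are considered in \cite{GP}. Rates are available for related systems with single-valued surface reactions, see \cite{FMP}. For the flow alone, Shen \cite{Shen} proved the sharp rate $\sqrt\ep$ in $L^2$, and Lozinski \cite{Loz} obtained it for Lipschitz geometries with homogeneous boundary data. We know of no earlier rate for the multi-valued model in a perforated domain.

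There are two main difficulties. The first is that the dissolution rate does not depend on the solute in a Lipschitz way in $L^2$. It does so in $L^1$ with respect to time, at each point of the surface. This is a known property of the play and stop operators of hysteresis \cite{BS}. To use it, we need a bound for the supremum in time of the solution of a dual problem. We arrange the argument so that only the \emph{homogenized} dual problem occurs at this point, and apply the maximal inequality of Le Merdy and Xu \cite{LX}. The nonlinear problem then inherits the rate of the linear one.

The second difficulty is that the velocity has a boundary layer and is approximated only to order $\sqrt\ep$. We show that its error is nevertheless of order $\ep$ in a negative norm, and that it is uniformly bounded in $L^3$. These two facts suffice for the transport equation.

For the linear problem we adapt known techniques. The duality argument comes from \cite{Griso,Sus}, the weights near a non-smooth boundary from \cite{KLS,Xu}, and the passage from resolvents to semigroups from \cite{MS}. Smoothing by trilinear interpolation on the cells is used in \cite{Griso} and, for the Stokes system, in \cite{Loz}.

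\section{Setting of the model}
Let $T>0$, $1/\ep\in\mathbb N$ and $\Omega=Z=(0,1)^3$. The reference grain $Y_0$ is a non-empty open set with Lipschitz boundary $\Gamma_G$, such that $\overline Y_0\subset Z$ and $Y=Z\setminus\overline Y_0$ is connected. We write $\theta=|Y|$ and let $\chi$ be the characteristic function of $Y$, extended periodically. The cubes $\ep(k+Z)\subset\Omega$, $k\in\mathbb Z^3$, are called cells. Removing the grains $\ep(k+\overline Y_0)$ from $\Omega$ gives the pore space $\Oe$, and $\Ge$ is the union of their boundaries. The normal $\bnu$ points out of the pore space. Finally, $\Gamma_D\subset\partial\Omega$ is a Borel set, possibly empty, and $\Gamma_N=\partial\Omega\setminus\Gamma_D$.

\subsection{The micro scale model}
The velocity is the $H^1$ solution of
\begin{equation}\label{stokes}
\ep^2\Delta\q^\ep=\nabla P^\ep,\quad \nabla\cdot\q^\ep=0\ \text{ in }\Oe,\qquad
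\q^\ep=0\ \text{ on }\Ge,\qquad \q^\ep=\q_D\ \text{ on }\partial\Omega,
\end{equation}
extended by zero to the grains. The solutes $u_i^\ep$ ($1\le i\le m$), the precipitates $v_j^\ep$ and the dissolution rates $w_j^\ep$ ($1\le j\le m'$) satisfy, for $0<t<T$,
\begin{equation}\label{micro}
\left\{\begin{array}{rcll}
\partial_tu_i^\ep+\nabla\cdot(\q^\ep u_i^\ep-D_i\nabla u_i^\ep)&=&0&\text{in }\Oe,\\[2pt]
-D_i\bnu\cdot\nabla u_i^\ep&=&\ep\sum_jn_{ij}\partial_tv_j^\ep&\text{on }\Ge,\\[2pt]
\partial_tv_j^\ep&=&r_j(u^\ep)-w_j^\ep&\text{on }\Ge,\\[2pt]
w_j^\ep&\in&H(v_j^\ep)&\text{on }\Ge.
\end{array}\right.
\end{equation}
Here $H(v)$ is $\{0\}$, $[0,1]$ or $\{1\}$ according as $v<0$, $v=0$ or $v>0$. We impose $u_i^\ep=0$ on $\Gamma_D$, zero total flux on $\Gamma_N$, and the initial values $u_I$, $v_I$.

Let $V$ be the space of $H^1(\Omega)$ functions whose trace vanishes on $\Gamma_D$, and $V^\ep$ the space of their restrictions to $\Oe$. We assume the following.
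\begin{itemize}
\item[(A.1)] $D_i>0$ and $n_{ij}\ge0$. Each $r_j:[0,\infty)^m\to[0,\infty)$ is locally Lipschitz, and $n_{ij}r_j(u)=0$ whenever $u_i=0$.
\item[(A.2)] $\q_D\in H^{1/2}(\partial\Omega)^3$ and $\int_{\partial\Omega}\bnu\cdot\q_D=0$.
\item[(A.3)] $u_{I,i}\in V\cap L^\infty(\Omega)$ and $v_{I,j}\in H^1(\Omega)$ are non-negative.
\end{itemize}
Assumption (A.1) includes the mass action rates $r_j=k_j\prod_iu_i^{n_{ij}}$ with integer $n_{ij}$.

\subsection{The variational formulation}
We write $(\cdot,\cdot)_Q$ and $\|\cdot\|_Q$ for the bilinear pairing and the norm of $L^2(Q)$, and omit $Q=\Omega$. The same brackets denote duality pairings. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and integrals without a domain are over $\Omega$. The relation $\lesssim$ hides a constant that may depend on the data but not on $\ep$. Put
\[
a_i^\ep(u,\psi)=\int_\Oe(D_i\nabla u-\q^\ep u)\cdot\nabla\psi .
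\]

\begin{definition}\label{def:micro}
A weak solution of \eqref{micro} consists of bounded non-negative functions $u_i^\ep\in L^2(0,T;V^\ep)\cap H^1(0,T;(V^\ep)')$, functions $v_j^\ep\in H^1(0,T;L^2(\Ge))$ and measurable functions $w_j^\ep$ with the following properties. The initial values are $u_I$ and the trace of $v_I$, the last two lines of \eqref{micro} hold a.e., and for a.e.\ $t$
\[
(\partial_tu_i^\ep,\psi)_\Oe+a_i^\ep(u_i^\ep,\psi)=-\ep\sum_jn_{ij}(\partial_tv_j^\ep,\psi)_\Ge\qquad\text{for all }\psi\in V^\ep .
\]
\end{definition}

\section{The macroscopic model and the main results}
For $k=1,2,3$ let $(\mathbf W_k,\Pi_k)$ and $\xi_k$ be the $Z$-periodic solutions of
\begin{gather*}
-\Delta\mathbf W_k+\nabla\Pi_k=\mathbf e_k,\quad\nabla\cdot\mathbf W_k=0\ \text{ in }Y,\qquad\mathbf W_k=0\ \text{ on }\Gamma_G,\\
\Delta\xi_k=0\ \text{ in }Y,\qquad\bnu\cdot(\mathbf e_k+\nabla\xi_k)=0\ \text{ on }\Gamma_G,\qquad\textstyle\int_Y\xi_k=0 .
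\end{gather*}
We extend $\mathbf W_k$ and $\Pi_k$ to $Y_0$ by zero, and $\xi_k$ as an $H^1$ function. The matrices given by $K\mathbf e_k=\int_Y\mathbf W_k$ and $S\mathbf e_k=\int_Y(\mathbf e_k+\nabla\xi_k)$ are symmetric and positive definite. The macroscopic model consists of Darcy's law
\begin{equation}\label{darcy}
\q=-K\nabla P,\quad\nabla\cdot\q=0\ \text{ in }\Omega,\qquad\bnu\cdot\q=\bnu\cdot\q_D\ \text{ on }\partial\Omega,
\end{equation}
and of the system
\begin{equation}\label{macro}
\left\{\begin{array}{l}
\theta(\partial_tu_i,\psi)+a_i(u_i,\psi)=-|\Gamma_G|\sum_jn_{ij}(\partial_tv_j,\psi)\quad\text{for all }\psi\in V,\\[3pt]
\partial_tv_j=r_j(u)-w_j,\qquad w_j\in H(v_j)\quad\text{a.e.\ in }(0,T)\times\Omega,
\end{array}\right.
\end{equation}
where $a_i(u,\psi)=\int(D_iS\nabla u-\q u)\cdot\nabla\psi$. Weak solutions are understood as in Definition \ref{def:micro}, with $V$ and $L^2(\Omega)$ in place of $V^\ep$ and $L^2(\Ge)$. For $m=m'=1$ this is the upscaled model of \cite{KNP}, with a different normalization of the coefficients.

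Functions on $\Ge$ are compared with their limits by means of the unfolding operator $T^\ep f(x,y)=f(\ep[x/\ep]+\ep y)$, $(x,y)\in\OG$. The error is
\[
\mathcal E_\ep=\sup_{0\le t\le T}\|u^\ep-u\|_\Oe
+\Big\|\sup_{0\le t\le T}|T^\ep v^\ep-v|\Big\|_\OG
+\Big\|\int_0^T|T^\ep w^\ep-w|\,dt\Big\|_\OG .
\]
For a periodic function $g$ we write $g^\sharp(x)=g(x/\ep)$. Let $h_a$ be the piecewise trilinear hat function of the node $a\in\ep\mathbb Z^3$. We define an interpolant and a corrector by
\[
I_\ep F=\sum_{a\in\ep\mathbb Z^3\cap\Omega}\ep^{-3}(F,h_a)\,h_a,\qquad
\Cor u=\ep\sum_k\xi_k^\sharp\,I_\ep\partial_ku .
\]
Both vanish on $\partial\Omega$.

\begin{theorem}\label{th:main}
Assume {\rm(A.1)--(A.3)}. Problem \eqref{macro} has exactly one weak solution, and \eqref{micro} has a weak solution for every $\ep$. The following holds for any choice of these solutions.
\begin{enumerate}
\item[(i)] For every $\Gamma_D$, we have $\mathcal E_\ep\to0$ as $\ep\to0$.
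\item[(ii)] If $\Gamma_D$ is a union of faces of $\Omega$ (possibly none or all of them), then
\begin{equation}\label{rate}
\mathcal E_\ep\le C\ep,\qquad
\|\nabla(u_i^\ep-u_i-\Cor u_i)\|_{(0,T)\times\Oe}\le C\sqrt\ep .
\end{equation}
\item[(iii)] If $\Gamma_D$ is a finite union of polygons, then $\mathcal E_\ep\le C_\beta\ep^\beta$ for every $\beta<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(i)] There is $c>0$, depending only on $Y_0$, such that in case {\rm(ii)} of Theorem \ref{th:main}
\[
\liminf_{\ep\to0}\ep^{-1}\|u_i^\ep-u_i\|_{(0,T)\times\Oe}\ge c\,\|\nabla u_i\|_{(0,T)\times\Omega}.
\]
\item[(ii)] Let $\mu(\ep)>0$ tend to zero as $\ep\to0$. There are a closed set $\Gamma_D$ and data satisfying {\rm(A.1)--(A.3)}, with $m=m'=1$ and spherical grains, for which $\limsup_{\ep\to0}\mathcal E_\ep/\mu(\ep)=\infty$.
\end{enumerate}
\end{theorem}

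\begin{remark}
The main theorem of \cite{KNP} concerns $m=m'=1$ and a monotone rate $r$. It assumes $\sup_\ep\|\q^\ep\|_\infty<\infty$, an $\ep$-dependent compatibility condition on $\Ge$, and $u_I\in W^{2,\alpha}\cap L^\infty$ with $\alpha>1$. The last space lies in $H^1$ by the Gagliardo--Nirenberg inequality, so those data satisfy {\rm(A.1)--(A.3)}. In that case the microscopic solution is unique \cite{NPR}. We neither prove nor need this for systems. We also leave open whether $\beta=1$ is admissible in {\rm(iii)}.
\end{remark}

The shape of $\Gamma_D$ enters only through elliptic regularity. Let $A_0$ be the self-adjoint operator in $L^2(\Omega)$ associated with the form $\int(S\nabla u\cdot\nabla\psi+u\psi)$ on $V$. For $s\ge0$ let $V_s$ be the domain of $A_0^{s/2}$ and $V_{-s}$ its dual. For $0<s<1$ consider the property
\begin{equation}\label{Rs}\tag{$R_s$}
V_{1+s}\subset H^{1+s}(\Omega).
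\end{equation}
By interpolation, it remains true when $s$ is decreased. We shall prove that, for $s\ne\frac12$,
\begin{equation}\label{general}
\eqref{Rs}\quad\Longrightarrow\quad\mathcal E_\ep\lesssim\ep^{2\kappa},\qquad\kappa=\min\{s,\tfrac12\}.
\end{equation}

To verify \eqref{Rs} we use the shift theorem for the mixed problem for the Laplacian on a polyhedron \cite[\S23]{Dauge}. For $s\in(0,1)\setminus\{\frac12\}$, it states that data in $V_{s-1}$ give solutions in $H^{1+s}$, provided $s<\lambda_e$ at every edge and $s<\lambda_c+\frac12$ at every vertex. At an edge of opening $\omega_e$, one has $\lambda_e=\pi/(2\omega_e)$ if the boundary condition changes type and $\lambda_e=\pi/\omega_e$ otherwise. At a vertex, $\lambda_c>0$ is the least positive degree of a homogeneous harmonic function on the tangent cone that satisfies the boundary conditions.

A linear change of variables turns $S$ into the identity and $\Omega$ into a parallelepiped, whose dihedral angles are less than $\pi$. A change of type inside a face has $\omega_e=\pi$. Hence \eqref{Rs} holds for some $s>\frac12$ in case (ii), and for every $s<\frac12$ in case (iii).

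\section{Uniform estimates for the microscopic solutions}

\subsection{Extension and interpolation results}
We first collect standard facts. A function $\psi\in H^1(\Oe)$ has an extension to $\Omega$ whose $L^1$ norm, $L^2$ norm and Dirichlet integral are each bounded by those of $\psi$, uniformly in $\ep$ (see \cite{CSJP}). It is obtained by applying a Stein extension in each cell to $\psi$ minus its mean. Further, $\ep\int_\Ge f=\int_\OG T^\ep f$. The trace and Poincar\'e inequalities in each cell give
\begin{equation}\label{unfold}
\|T^\ep\psi-\varphi\|_\OG\lesssim\|\psi-\varphi\|_\Oe+\ep\|\nabla\psi\|_\Oe+\ep\|\nabla\varphi\|,\qquad\varphi\in H^1(\Omega).
\end{equation}
We have $\q_D\in L^4(\partial\Omega)$, and $H^{3/4}(\Omega)$ has traces in $L^{8/3}(\partial\Omega)$. Together with the scaled trace inequality and Nash's inequality, this gives
\begin{equation}\label{trace}
\int_{\partial\Omega}|\q_D||\psi|^2+\ep\|\psi\|^2_\Ge+\|\psi\|_\Oe^2
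\lesssim\|\psi\|_\Oe^{1/2}\|\psi\|_{H^1(\Oe)}^{3/2}
\lesssim\|\psi\|_{L^1(\Oe)}^{1/5}\|\psi\|_{H^1(\Oe)}^{9/5}.
\end{equation}

Let $\delta=\dist(\cdot,\partial\Omega)$. We use the Besov spaces
\[
B=(L^2(\Omega),H^1(\Omega))_{1/2,1},\qquad X=(H^1(\Omega),H^2(\Omega))_{1/2,1},
\]
so that $\|\nabla u\|_B\lesssim\|u\|_X$. If a continuous seminorm on $L^2$ is at most $\|F\|^{1/2}\|F\|_{H^1}^{1/2}$ on $H^1$, then it is $\lesssim\|F\|_B$, see \cite[\S3.5]{BL}. We have
\begin{equation}\label{besov}
\|F\|_{\{\delta<h\}}\lesssim\sqrt h\,\|F\|_B,\qquad
\|u\|_\infty+\|\nabla u\|_3\lesssim\|u\|_X,\qquad
\|uF\|_B\lesssim\|u\|_X\|F\|_B .
\end{equation}
The first bound follows from $\|F\|^2_{\{\delta<h\}}\lesssim h\|F\|\|F\|_{H^1}$. The second follows from the embedding of $B$ into the Lorentz space $L^{3,1}$. The third holds because multiplication by $u\in L^\infty\cap W^{1,3}$ is bounded on $L^2$ and on $H^1$.

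For a cell $E$, let $E^*$ be the box formed by the cells that touch $E$, including $E$. We call $E$ a layer cell if $\dist(E,\partial\Omega)<2\ep$. The following functions are constant on each cell $E$:
\[
\av F_p=\Big(\ep^{-3}\int_E|F|^p\Big)^{1/p},\qquad\av F=\av F_2,\qquad
\Mx F=\ep^{-3/2}\|F\|_{E^*},
\]
and
\[
\Ox F=\Mx F\ \text{ on layer cells},\qquad
\Ox F=\ep^{-3/2}\min_{c\text{ constant}}\|F-c\|_{E^*}\ \text{ on the other cells}.
\]
Since $I_\ep$ reproduces constants outside the layer, on every cell
\begin{equation}\label{interp}
\sup_E|I_\ep F|\lesssim\Mx F,\qquad
\av{F-I_\ep F}+\ep\sup_E|\nabla I_\ep F|\lesssim\Ox F\le\Mx F .
\end{equation}
Moreover,
\begin{equation}\label{MO}
\|\Mx F\|_p\lesssim\|F\|_p\ \ (p\ge2),\qquad
\|\Ox F\|\lesssim\sqrt\ep\,\|F\|_B,\qquad
\int\Ox F\,\Mx G\lesssim\ep\|F\|_{H^1}\|G\|_B .
\end{equation}
On the layer, the last two bounds follow from \eqref{besov}. Elsewhere they follow from $\Ox F\lesssim\min\{\Mx F,\ep\Mx\nabla F\}$.

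\begin{lemma}\label{l:flux}
Let $\mathbf b_1,\mathbf b_2,\mathbf b_3\in L^2_{\rm loc}(\mathbb R^3)^3$ be periodic and divergence free, with means $\bar{\mathbf b}_k$. For $F,G\in L^2(\Omega)^3$,
\[
\Big|\int\sum_k\big(\mathbf b_k^\sharp I_\ep F_k-\bar{\mathbf b}_kF_k\big)\cdot G\Big|
\lesssim\int\Ox F\,\av G+\ep\|\Mx F\|_6\|\curl G\|_{6/5}.
\]
\end{lemma}
\begin{proof}
By Fourier series, $\mathbf b_k-\bar{\mathbf b}_k=\curl\Psi_k$ with a periodic $\Psi_k\in H^1_{\rm loc}$. The $k$-th summand equals
\[
\bar{\mathbf b}_k(I_\ep F_k-F_k)-\ep\nabla I_\ep F_k\times\Psi_k^\sharp+\ep\curl(\Psi_k^\sharp I_\ep F_k).
\]
Apply \eqref{interp} to the first two terms. In the last one integrate by parts, using that $\Psi_k^\sharp I_\ep F_k\in H_0^1(\Omega)^3$ has $L^6$ norm $\lesssim\|\Mx F\|_6$.
\end{proof}

\subsection{Estimates for the velocity}
For vector fields put $\tn\y=\|\y\|+\ep\|\nabla\y\|$ and $\mathsf n(\y)=\av\y+\ep\av{\nabla\y}$. If $\y\in H^1(\Omega)^3$ vanishes in the grains, then $\tn\y\lesssim\ep\|\nabla\y\|$ by Poincar\'e's inequality. The next lemma is a variant of the inf-sup condition in \cite{Loz}.

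\begin{lemma}\label{l:div}
Let $g\in L^2(\Omega)$ vanish in the grains, and let $|(g,\psi)|\le\beta\|\nabla\psi\|$ for all $\psi\in H^1(\Omega)$. Then $g=\nabla\cdot\y$ for some $\y\in H_0^1(\Oe)^3$ with $\tn\y\lesssim\beta+\ep\|g\|$.
\end{lemma}
\begin{proof}
Solve $\Delta p=g$ in $\Omega$ with zero Neumann data. Then $\|\nabla p\|\le\beta$ and $\|\nabla^2p\|\lesssim\|g\|$. Let $\mu_\sigma$ be the flux of $\nabla p$ through the interior cell face $\sigma$. The scaled trace inequality gives $\ep^{-1}\sum_\sigma\mu_\sigma^2\lesssim\beta^2+\ep^2\|g\|^2$.

Let $\zeta_\sigma$ be a rescaled smooth field with flux $\ep^2$ through $\sigma$. We take it supported in a ball of radius $c\ep$ about the centre of $\sigma$ that meets no grain and no other face. Then $\y_1=\ep^{-2}\sum_\sigma\mu_\sigma\zeta_\sigma$ satisfies $\tn{\y_1}\lesssim\beta+\ep\|g\|$, and $g-\nabla\cdot\y_1$ has mean zero on the fluid part of every cell. The Bogovski\u\i\ operator of $Y$, applied in each cell, gives $\y_2\in H_0^1(\Oe)^3$ with $\nabla\cdot\y_2=g-\nabla\cdot\y_1$ and $\tn{\y_2}\lesssim\ep\|g-\nabla\cdot\y_1\|$. Take $\y=\y_1+\y_2$.
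\end{proof}

\begin{theorem}\label{th:flow}
Assume {\rm(A.2)}. Then $\q\in H^1(\Omega)^3$ and $\|\q^\ep\|_3\lesssim1$. For $F\in L^2(\Omega)^3$,
\begin{equation}\label{flow}
|(\q^\ep-\q,F)|\lesssim\min\big\{\sqrt\ep\,\|F\|,\ \ep\|F\|_B\big\}+\ep\|\curl F\|_{6/5}.
\end{equation}
\end{theorem}
\begin{proof}
Fix an $H^1(\Omega)$ extension of $\q_D$, denoted by the same symbol. On a convex domain, an $L^2$ field with divergence and curl in $L^2$ and zero normal trace belongs to $H^1$, with the corresponding estimate \cite[Theorem 2.17]{ABDG}. By a linear change of variables, the same is true for a field $G$ with $\curl G,\nabla\cdot KG\in L^2$ and $\bnu\cdot KG=0$. Applied to $K^{-1}(\q-\q_D)$, this shows that $G^0:=-\nabla P\in H^1(\Omega)^3$.

\emph{Step 1: approximate solutions.} For $G\in L^2(\Omega)^3$ let $\Q[G]=\sum_k\mathbf W_k^\sharp I_\ep G_k\in H_0^1(\Oe)^3$. By \eqref{interp},
\begin{equation}\label{Q1}
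\mathsf n(\Q[G])\lesssim\Mx G,\qquad\ep\av{\nabla\cdot\Q[G]}\lesssim\Ox G .
\end{equation}
Let $\y\in H^1(\Omega)^3$ vanish in the grains. The cell problem gives
\[
\ep^2(\nabla(\mathbf W_k^\sharp),\nabla\zeta)-\ep(\Pi_k^\sharp,\nabla\cdot\zeta)=(\mathbf e_k,\zeta)\qquad\text{for }\zeta\in H_0^1(\Oe)^3 .
\]
Take $\zeta=\y I_\ep G_k$ and sum over $k$. Estimating the terms containing $\nabla I_\ep G$ or $G-I_\ep G$ by \eqref{interp}, we obtain
\begin{equation}\label{Q2}
\big|\ep^2(\nabla\Q[G],\nabla\y)-(G,\y)\big|\lesssim\int\Ox G\,\mathsf n(\y)+\ep\int\Mx G\,\av{\nabla\cdot\y}.
\end{equation}
Lemma \ref{l:flux} with $\mathbf b_k=\mathbf W_k$ gives
\begin{equation}\label{Q3}
|(\Q[G]-KG,\nabla\psi)|\lesssim\|\Ox G\|\|\nabla\psi\|,\qquad\psi\in H^1(\Omega).
\end{equation}

\emph{Step 2: the energy estimate.} Let $\eta$ be a cut-off function that equals $1$ on $\partial\Omega$, is supported in a strip $\{\delta\le c\ep\}$ free of grains, and satisfies $|\eta|+\ep|\nabla\eta|\lesssim1$. By \eqref{besov}, $\tn{\eta\q_D}\lesssim\sqrt\ep$. The function $g=\nabla\cdot(\Q[G^0]+\eta\q_D)$ satisfies $\ep\|g\|\lesssim\sqrt\ep$. By \eqref{darcy} and \eqref{Q3},
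\[
|(g,\psi)|=|(\q-\Q[G^0]-\eta\q_D,\nabla\psi)|\lesssim\sqrt\ep\,\|\nabla\psi\| .
\]
Lemma \ref{l:div} therefore gives a divergence free field $\Q^0$ with the boundary values of $\q^\ep$ and $\tn{\Q^0-\Q[G^0]}\lesssim\sqrt\ep$. For $\y=\q^\ep-\Q^0$ we have $(\nabla\q^\ep,\nabla\y)=0$ and $(G^0,\y)=0$. Hence \eqref{Q2} yields
\[
\ep^2\|\nabla\y\|^2=-\ep^2(\nabla\Q^0,\nabla\y)\lesssim\sqrt\ep\,\tn\y .
\]
Thus $\rho=\q^\ep-\Q[G^0]$ obeys an estimate of the type proved in \cite{Shen,Loz}:
\begin{equation}\label{rho}
\tn\rho\lesssim\sqrt\ep .
\end{equation}
It follows that $\|\rho\|_3\lesssim\|\rho\|^{1/2}\|\rho\|_{H^1}^{1/2}\lesssim1$. Also $\|\Q[G^0]\|_3\lesssim\|\Mx G^0\|_3\lesssim1$, which proves the $L^3$ bound. By Lemma \ref{l:flux} and \eqref{MO},
\begin{equation}\label{Q4}
|(\Q[G^0]-\q,F)|\lesssim\min\big\{\sqrt\ep\,\|F\|,\ \ep\|F\|_B\big\}+\ep\|\curl F\|_{6/5}.
\end{equation}
With \eqref{rho}, this proves \eqref{flow} for the first entry of the minimum.

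\emph{Step 3: duality.} Let $\|F\|_B=1$. Choose $p\in H^1(\Omega)$ such that $G=F-\nabla p$ satisfies $(KG,\nabla\psi)=0$ for all $\psi\in H^1(\Omega)$. The map $F\mapsto G$ is bounded on $L^2$ and, by convexity, on $H^1$. Hence $\|G\|_B\lesssim1$. Moreover $\curl G=\curl F$ and $(\q^\ep-\q,\nabla p)=0$. By \eqref{Q4} applied to $G$, it remains to show that $|(G,\rho)|\lesssim\ep$.

By \eqref{Q1}, \eqref{Q3} and Lemma \ref{l:div}, there is a divergence free $\Q^1\in H_0^1(\Oe)^3$ with $\tn{\Q^1-\Q[G]}\lesssim\sqrt\ep$. Then
\begin{align*}
(G,\rho)&=\ep^2(\nabla\Q[G],\nabla\rho)+O(\ep)=\ep^2(\nabla\Q^1,\nabla\rho)+O(\ep)\\
&=-\ep^2(\nabla\Q^1,\nabla\Q[G^0])+O(\ep)=-(G^0,\Q^1)+O(\ep).
\end{align*}
The first equality is \eqref{Q2} with $\y=\rho$. Its error is $\lesssim\|\Ox G\|\tn\rho+\int\Mx G\,\Ox G^0\lesssim\ep$ by \eqref{Q1} and \eqref{MO}. The second uses \eqref{rho}, and the third uses \eqref{stokes}. The fourth is \eqref{Q2} for $G^0$ and $\y=\Q^1$, with error $\lesssim\int\Ox G^0\,\Mx G+\sqrt\ep\,\|\Ox G^0\|\lesssim\ep$. Finally $(G^0,\Q^1)=0$, because $G^0$ is a gradient.
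\end{proof}

By the $L^3$ bound, the forms $a_i^\ep$ are bounded on $H^1(\Oe)$ uniformly in $\ep$. For complex-valued $\psi$ we have $\operatorname{Re}\int_\Oe\psi\,\q^\ep\cdot\nabla\bar\psi=\frac12\int_{\partial\Omega}\bnu\cdot\q_D|\psi|^2$. Thus \eqref{trace} gives
\begin{equation}\label{garding}
\operatorname{Re}a_i^\ep(\psi,\bar\psi)\ge\tfrac12D_i\|\nabla\psi\|_\Oe^2-C\|\psi\|_\Oe^2 .
\end{equation}
The same holds for $a_i$ on $\Omega$.

\subsection{Estimates for the concentrations}
\begin{lemma}\label{l:ode}
For $v_0\ge0$ and $0\le f\in L^1(0,T)$, there is a unique pair $(v,w)$ with $v\in W^{1,1}(0,T)$, $v(0)=v_0$, and $v'=f-w$, $w\in H(v)$ a.e. If $(\hat v,\hat w)$ corresponds to the data $(\hat v_0,\hat f)$, then
\begin{equation}\label{ode}
|v-\hat v|(t)+\int_0^t|w-\hat w|\le|v_0-\hat v_0|+\int_0^t|f-\hat f| .
\end{equation}
\end{lemma}
\begin{proof}
Let $b(t)=v_0+\int_0^t(f-1)$ and $\lambda(t)=\max_{\tau\le t}\max\{-b(\tau),0\}$. Put $v=b+\lambda\ge0$ and $w=1-\lambda'\le1$. Almost everywhere on $\{v>0\}$ we have $w=1$. Almost everywhere on $\{v=0\}$ we have $v'=0$, and so $w=f\ge0$. Thus $(v,w)$ is a solution.

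For two solutions let $d=v-\hat v$. Where $d\ne0$, monotonicity of $H$ gives $|d|'\le|f-\hat f|-|w-\hat w|$. Almost everywhere on $\{d=0\}$ we have $d'=|d|'=0$, hence $w-\hat w=f-\hat f$, and the same inequality holds. Integration gives \eqref{ode} and uniqueness.
\end{proof}

In particular $w=\min\{f,1\}$ a.e.\ on $\{v=0\}$, which is the selection rule used in \cite{KNP}.

\begin{theorem}\label{th:bounds}
Problems \eqref{micro} and \eqref{macro} have weak solutions. Every weak solution of \eqref{micro} satisfies
\[
0\le u_i^\ep\le C,\qquad|\partial_tv_j^\ep|\le C,\qquad\|\nabla u_i^\ep\|_{(0,T)\times\Oe}\le C,
\]
with $C$ independent of $\ep$. The corresponding bounds hold for \eqref{macro}.
\end{theorem}
\begin{proof}
We use the iteration of \cite{Ali}. Let $p\ge2$ and $\zeta=(u_i^\ep)^{p/2}$, and test with $(u_i^\ep)^{p-1}$. Since $-\partial_tv_j^\ep\le1$,
\[
\frac d{dt}\|\zeta\|_\Oe^2+2D_i\|\nabla\zeta\|_\Oe^2\le Cp\Big(1+\int_{\partial\Omega}|\q_D|\zeta^2+\ep\|\zeta\|_\Ge^2\Big).
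\]
By \eqref{trace} and Young's inequality,
\[
\frac d{dt}\|\zeta\|_\Oe^2+D_i\|\nabla\zeta\|_\Oe^2\le Cp^{10}\big(1+\|\zeta\|_{L^1(\Oe)}^2\big).
\]
For $p=2$, Gronwall's lemma bounds $\sup_t\|u_i^\ep\|_\Oe$ and the gradient. The numbers $\mu_p=\max\{1,\|u_{I,i}\|_\infty,\sup_t\|u_i^\ep\|_{L^p(\Oe)}\}$ satisfy $\mu_p\le(Cp^{10})^{1/p}\mu_{p/2}$. Iterating over $p=4,8,\dots$ bounds $u_i^\ep$, and hence $\partial_tv_j^\ep$. The bound for $u_i^\ep$ does not depend on the functions $r_j\ge0$. With the usual truncation of the powers, the argument also applies when $u_i^\ep$ is not known to be bounded.

For existence, truncate the arguments of $r_j$ to $[0,L]$. Given $\hat u\in L^2((0,T)\times\Ge)^m$, define $v_j^\ep$ pointwise by Lemma \ref{l:ode} with $f=r_j(\hat u)$. Solve the linear equations for $u_i^\ep$ and take the traces on $\Ge$. The functions $\partial_tv_j^\ep$ are bounded independently of $\hat u$. By \eqref{ode} they depend continuously on $\hat u$ in $L^1$, and hence in $L^2$. The resulting map is continuous, and it has relatively compact range by the Aubin--Lions lemma. Schauder's theorem gives a fixed point.

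Where $u_i^\ep<0$, assumption (A.1) gives $\sum_jn_{ij}\partial_tv_j^\ep\le0$. Testing with the negative part and using \eqref{garding}, we find $u_i^\ep\ge0$. The bound above is independent of $L$, so the truncation is inactive for large $L$. The proof for \eqref{macro} is the same, with $|\Gamma_G|\int_\Omega$ in place of $\ep\int_\Ge$.
\end{proof}

\section{Error estimates for the linear transport problem}
In this section we fix $i$ and omit it. Define operators in $L^2(\Oe)$ and $L^2(\Omega)$ by
\[
(A_\ep u,\psi)_\Oe=a^\ep(u,\psi)\quad(\psi\in V^\ep),\qquad\theta(Au,\psi)=a(u,\psi)\quad(\psi\in V),
\]
and let $A_\ep^*$, $A^*$ be their transposes. For $u\in H^1(\Omega)$ and $h>0$ put
\[
[u]_h=\inf\big\{\|u_1\|_{H^1}+\sqrt h\,\|u_2\|_X:\ u=u_1+u_2\big\}.
\]
This seminorm is at most $\|u\|_{H^1}$. By density it tends to zero as $h\to0$, uniformly on compact subsets of $H^1(\Omega)$.

\begin{lemma}\label{l:cons}
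Let $u,\varphi,\psi\in H^1(\Omega)$, $U=u+\Cor u$ and $\Phi=\varphi+\Cor\varphi$. Then
\begin{align}
|a^\ep(U,\psi)-a(u,\psi)|+|a^\ep(\psi,U)-a(\psi,u)|&\lesssim[u]_\ep\|\psi\|_{H^1},\label{cons1}\\
|a^\ep(U,\Phi)-a(u,\Phi)|&\lesssim[u]_\ep[\varphi]_\ep+\int\Ox\nabla u\,\Mx\nabla\varphi .\label{cons2}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{interp} and $\xi_k\in H^1(Z)\subset L^6(Z)$,
\begin{equation}\label{cor1}
\av{\Cor u}_6\lesssim\ep\Mx\nabla u,\qquad\av{\nabla\Cor u}\lesssim\Mx\nabla u .
\end{equation}
A function $g$ that is constant on cells satisfies $\|g\|_6\le\ep^{-1/2}\|g\|_3\le\ep^{-1}\|g\|$. Splitting $u=u_1+u_2$ and using \eqref{besov} and \eqref{MO}, we get
\begin{equation}\label{cor2}
\|\Ox\nabla u\|+\sqrt\ep\,\|\Mx\nabla u\|_3+\|\Cor u\|_6\lesssim[u]_\ep .
\end{equation}

We begin with the diffusion terms. The fields $\mathbf b_k=\chi(\mathbf e_k+\nabla\xi_k)$ are divergence free with means $S\mathbf e_k$. By \eqref{interp}, $\av{\chi^\sharp\nabla U-\sum_k\mathbf b_k^\sharp I_\ep\partial_ku}\lesssim\Ox\nabla u$. Lemma \ref{l:flux} gives
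\[
|(\nabla U,\nabla\psi)_\Oe-(S\nabla u,\nabla\psi)|\lesssim\int\Ox\nabla u\,\av{\nabla\psi}.
\]
Since $\av{\nabla\Phi}\lesssim\Mx\nabla\varphi$, this is the required bound in both \eqref{cons1} and \eqref{cons2}.

For the convection terms let $d(u,\psi)=(\q^\ep-\q,u\nabla\psi)$. This form is antisymmetric, because $\q^\ep-\q$ is divergence free with zero normal trace. We have $\curl(u\nabla\psi)=\nabla u\times\nabla\psi$, whose $L^{6/5}$ norm is at most $\|\nabla u\|_3\|\nabla\psi\|$. By Theorem \ref{th:flow} and \eqref{besov}, $|d(u,\psi)|$ is therefore bounded by a constant times each of
\[
\|u\|_{H^1}\|\psi\|_{H^1},\qquad\sqrt\ep\,\|u\|_X\|\psi\|_{H^1},\qquad
\sqrt\ep\,\|u\|_{H^1}\|\psi\|_X,\qquad\ep\|u\|_X\|\psi\|_X .
\]
Splitting both arguments gives $|d(u,\psi)|\lesssim[u]_\ep[\psi]_\ep$.

Up to sign, the convective part of each difference in \eqref{cons1} is $(\q^\ep\Cor u,\nabla\psi)+d(u,\psi)$. For the second difference, this follows by integration by parts, since $\Cor u\in H_0^1(\Omega)$. Now \eqref{cor2} and the $L^3$ bound prove \eqref{cons1}. For $\psi=\Phi$ the same expression equals
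\[
(\q^\ep\Cor u,\nabla\Phi)-d(\Cor\varphi,u)+d(u,\varphi).
\]
By H\"older's inequality in each cell and \eqref{cor1}, the first two terms are
\[
\lesssim\ep\int\big(\av{\q^\ep}_3+\av\q_3\big)\Mx\nabla u\,\Mx\nabla\varphi
\lesssim\ep\|\Mx\nabla u\|_3\|\Mx\nabla\varphi\|_3\lesssim[u]_\ep[\varphi]_\ep .\qedhere
\]
\end{proof}

In the next lemma, $\ell$ plays the role of the diffusion length. All constants are independent of it.

\begin{lemma}\label{l:reg}
Assume \eqref{Rs} with $s\ne\frac12$. Let $\kappa=\min\{s,\frac12\}$ and $\ep\le\ell\le1$. For $u\in D(A)$ and $\varphi\in D(A^*)$ put
\[
N_u=\|u\|_{H^1}+\ell\|Au\|,\qquad N_\varphi=\|\varphi\|_{H^1}+\ell\|A^*\varphi\| .
\]
Then, for all $h>0$,
\begin{equation}\label{reg}
[u]_h\lesssim(h/\ell)^\kappa N_u,\qquad[\varphi]_h\lesssim(h/\ell)^\kappa N_\varphi,\qquad
\int\Ox\nabla u\,\Mx\nabla\varphi\lesssim(\ep/\ell)^{2\kappa}N_uN_\varphi .
\end{equation}
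If $s>\frac12$, then also $(L^2(\Omega),D(A))_{1/2,2}=V$.
\end{lemma}
\begin{proof}
\emph{Step 1: global regularity.} We first remove the convective flux from the boundary condition. Let $\gamma$ solve $\nabla\cdot S\nabla\gamma=0$ with $\bnu\cdot DS\nabla\gamma=\bnu\cdot\q_D$. As for $P$, we have $\gamma\in H^2(\Omega)$. Thus multiplication by $e^{\pm\gamma}$ is bounded on $V$ and on $H^\sigma(\Omega)$ for $0\le\sigma\le2$. The field $\mathbf p=\q-DS\nabla\gamma\in H^1$ is divergence free and tangential. For $\hat u=e^{-\gamma}u$ and $\psi\in V$,
\[
a(u,e^{-\gamma}\psi)=(DS\nabla\hat u-\mathbf p\hat u,\nabla\psi-\psi\nabla\gamma).
\]
After an integration by parts this reads
\begin{equation}\label{gauge}
DA_0\hat u=\theta e^{-\gamma}Au-L\hat u\quad\text{in }V',\qquad
L\hat u=(\mathbf p-DS\nabla\gamma)\cdot\nabla\hat u+(\mathbf p\cdot\nabla\gamma-D)\hat u .
\end{equation}
By Sobolev embedding, $\|L\hat u\|_{3/2}\lesssim\|\hat u\|_{H^1}$ and $\|L\hat u\|\lesssim\|\hat u\|_{H^{3/2}}$. For $0<\sigma<1$,
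\[
\|e^{-\gamma}Au\|_{V_{\sigma-1}}\lesssim\|Au\|^\sigma\|Au\|_{V'}^{1-\sigma}\lesssim\ell^{-\sigma}N_u .
\]
Since $L^{3/2}\subset V_{-1/2}\subset V_{\kappa-1}$, property $(R_\kappa)$ gives $\|\hat u\|_{H^{1+\kappa}}\lesssim\ell^{-\kappa}N_u$. If $s>\frac12$, it follows that $\|L\hat u\|\lesssim\ell^{-1/2}N_u$, and we apply \eqref{Rs} to \eqref{gauge}. In both cases
\begin{equation}\label{Hs}
\|u\|_{H^{1+s}}\lesssim\ell^{-s}N_u .
\end{equation}
The same argument applies to $\varphi$, with $\gamma=0$ and $L\varphi=-\q\cdot\nabla\varphi-D\varphi$.

If $s<\frac12$, then $H^{1+s}=(H^1,X)_{2s,2}$, so $[u]_h\lesssim h^s\|u\|_{H^{1+s}}$. If $s>\frac12$, interpolation between $H^1$ and $H^{1+s}$ gives $\|u\|_X\lesssim\ell^{-1/2}N_u$. This proves the first two bounds in \eqref{reg}. For $s>\frac12$, \eqref{gauge} also shows that $D(A)=e^\gamma D(A_0)$. The last assertion follows, since $A_0$ is self-adjoint with form domain $V$.

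\emph{Step 2: interior regularity.} Let $\omega=\min\{\delta,\ell\}^{1-s}$ and $g=-D\nabla\cdot S\nabla u=\theta Au-\q\cdot\nabla u$. We claim that $\|\omega g\|\lesssim\ell^{-s}N_u$. This is clear for the term $Au$. If $s>\frac12$, then $\|\q\cdot\nabla u\|\lesssim\|u\|_X\lesssim\ell^{-s}N_u$. If $s<\frac12$, we use that the components of $\q$ solve an elliptic equation with constant coefficients. Hence $|\q|\lesssim\delta^{-1/2}\|\q\|_6$, and $\omega\q$ is bounded. This proves the claim.

Cover $\Omega$ by balls $b$ whose radii $\varrho$ are comparable to $\min\{\delta,\ell\}$ on the doubled balls $2b\subset\Omega$, with bounded overlap of the $2b$. Apply the interior $H^2$ estimate to $u$ minus an affine function, and then the fractional Poincar\'e inequality. This gives
\[
\|\nabla^2u\|_b\lesssim\|g\|_{2b}+\varrho^{s-1}|\nabla u|_{H^s(2b)},
\]
where $|\cdot|_{H^s}$ is the Gagliardo seminorm. Multiply by $\varrho^{1-s}$, square and sum. By \eqref{Hs},
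\begin{equation}\label{weighted}
\|\omega\nabla^2u\|\lesssim\ell^{-s}N_u .
\end{equation}

\emph{Step 3: the integral in \eqref{reg}.} By \eqref{besov}, $\|\nabla\psi\|_{\{\delta<h\}}\lesssim[\psi]_h$ for every $\psi\in H^1(\Omega)$. Hence the layer cells contribute $\lesssim(\ep/\ell)^{2\kappa}N_uN_\varphi$. For any other cell, $E^*\subset\{\delta\ge\ep\}$, the weight $\omega$ varies by a bounded factor on $E^*$, and $\Ox\nabla u\lesssim\ep\Mx\nabla^2u$. These cells contribute $\lesssim\ep\|\omega\nabla^2u\|\,\|\omega^{-1}\nabla\varphi\|_{\{\delta>\ep\}}$. Summing over the dyadic values $h=2^{-k}\ell\ge\ep$, $k\ge0$, we find
\[
\|\omega^{-1}\nabla\varphi\|^2_{\{\delta>\ep\}}\lesssim\sum_hh^{2s-2}(h/\ell)^{2\kappa}N_\varphi^2
\lesssim\ell^{2s-2}(\ep/\ell)^{4\kappa-2}N_\varphi^2 .
\]
Indeed, the sum is geometric. It is dominated by its largest $h$ if $s>\frac12$, and by its smallest if $s<\frac12$. Together with \eqref{weighted}, this completes the proof.
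\end{proof}

Let $J$ denote extension by zero from $\Oe$ to $\Omega$. We compare the two semigroups through the operator
\[
\mathcal R_\ep(t)f=e^{-tA_\ep}f-\theta^{-1}(e^{-tA}Jf)|_\Oe,\qquad f\in L^2(\Oe).
\]

\begin{theorem}\label{th:linear}
For $u_I\in V$ put
\[
\eta_\ep=\int_0^T\|\mathcal R_\ep(t)\|_{L^2(\Oe)\to L^2(\Oe)}\,dt+\sup_{0\le t\le T}\|e^{-tA_\ep}u_I-e^{-tA}u_I\|_\Oe .
\]
Then $\eta_\ep\to0$. If \eqref{Rs} holds with $s\ne\frac12$, then $\eta_\ep\lesssim\ep^{2\kappa}$.
\end{theorem}
\begin{proof}
Let $b^\ep(u,\psi)=a^\ep(u,\psi)+z(u,\psi)_\Oe$ and $\ell=|z|^{-1/2}$. Put $|\psi|_\ell=\|\nabla\psi\|+\ell^{-1}\|\psi\|$, and let $|\psi|_{\ell,\ep}$ be the same norm on $\Oe$. By \eqref{garding} and the uniform boundedness of the forms, there is a sector
\[
\Sigma=\{z:|\arg(z-\lambda_0)|\le\alpha\},\qquad\lambda_0>0,\quad\pi/2<\alpha<\pi,
\]
independent of $\ep$, on which $|z|\ge1$ and $|b^\ep(\psi,\bar\psi)|\gtrsim|\psi|_{\ell,\ep}^2$. The same holds for $a+z\theta(\cdot,\cdot)$. The estimates below are uniform in $z\in\Sigma$.

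\emph{Step 1: the energy estimate.} In this proof $u^\ep=(A_\ep+z)^{-1}f$. We treat two cases together:
\begin{align*}
\text{(a)}\quad&\|f\|_\Oe\le1,&&u=\theta^{-1}(A+z)^{-1}Jf,&&\zeta=-zu,&&N=\ell;\\
\text{(b)}\quad&f\in V,\ \|f\|_{H^1}\le1,&&u=(A+z)^{-1}f,&&\zeta=f-zu,&&N=\ell^2.
\end{align*}
In case (a), coercivity gives $|u|_\ell+|u^\ep|_{\ell,\ep}\lesssim\ell$. In case (b), $\zeta=Au$ solves $a(\zeta,\psi)+z\theta(\zeta,\psi)=a(f,\psi)$. Hence $|\zeta|_\ell\lesssim1$, and likewise $|f-zu^\ep|_{\ell,\ep}\lesssim1$. In both cases we conclude that
\begin{equation}\label{crude}
\|u\|_{H^1}+\ell\|Au\|+\ell^2|\zeta|_\ell\lesssim N,\qquad\|u^\ep-u\|_\Oe\lesssim\ell N .
\end{equation}
With $U=u+\Cor u$, the equations for $u^\ep$ and $u$ give, for $\psi\in V$,
\begin{equation}\label{residual}
b^\ep(u^\ep-U,\psi)=a(u,\psi)-a^\ep(U,\psi)+\int(\chi^\sharp-\theta)\zeta\psi-z(\Cor u,\psi)_\Oe .
\end{equation}
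As $\chi^\sharp-\theta$ has mean zero on each cell, the integral is $\lesssim\ep\|\nabla(\zeta\psi)\|_1\lesssim\ep\ell|\zeta|_\ell|\psi|_\ell$. Also $\|\Cor u\|\lesssim\ep N$. The last two terms of \eqref{residual} are therefore $\lesssim(\ep/\ell)N|\psi|_\ell$. Let $\psi$ be the extension of the complex conjugate of $u^\ep-U$. Then \eqref{cons1} gives
\begin{equation}\label{energy}
|u^\ep-U|_{\ell,\ep}\lesssim[u]_\ep+(\ep/\ell)N .
\end{equation}
The same holds for the transposed operators.

For fixed $z$, the functions $u$ lie in a compact subset of $V$, because $L^2(\Omega)$ embeds compactly into $V'$. Hence $\|u^\ep-u\|_\Oe\to0$ for each $z$, uniformly in $f$.

\emph{Step 2: duality.} Assume \eqref{Rs} and $\ep\le\ell$. Let $\varphi^\ep$ and $\varphi$ be the functions of case (a) for the transposed operators and a datum $g$ with $\|g\|_\Oe\le1$. Put $\Phi=\varphi+\Cor\varphi$, so that $|\Phi|_\ell\lesssim\ell$. Then
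\[
(u^\ep-U,g)_\Oe=b^\ep(u^\ep-U,\varphi^\ep-\Phi)+b^\ep(u^\ep-U,\Phi).
\]
By \eqref{energy} and Lemma \ref{l:reg}, the first term is $\lesssim(\ep/\ell)^\kappa N\cdot(\ep/\ell)^\kappa\ell$. The second has the same bound by \eqref{residual}, \eqref{cons2} and Lemma \ref{l:reg}. Since $\|\Cor u\|\lesssim\ep N$, we obtain
\begin{equation}\label{resolvent}
\|u^\ep-u\|_\Oe\lesssim(\ep/\ell)^{2\kappa}\ell N .
\end{equation}
For $\ell<\ep$ this follows directly from \eqref{crude}.

\emph{Step 3: the semigroups.} We use $e^{-tA}=\frac1{2\pi\mathrm i}\int_{\partial\Sigma}e^{tz}(A+z)^{-1}dz$ and the same formula for $A_\ep$. On $\partial\Sigma$ we have $|e^{tz}|\lesssim1$ and $\int_0^T|e^{tz}|\,dt\lesssim|z|^{-1}$. The two parts of $\eta_\ep$ are thus bounded by constants times
\[
\int_{\partial\Sigma}|z|^{-1}\sup_{f\text{ as in (a)}}\|u^\ep-u\|_\Oe\,|dz|
\qquad\text{and}\qquad
\int_{\partial\Sigma}\sup_{f\text{ as in (b)}}\|u^\ep-u\|_\Oe\,|dz| .
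\]
By \eqref{crude}, the integrands are $\lesssim|z|^{-2}$ and $\lesssim|z|^{-3/2}$. Dominated convergence gives $\eta_\ep\to0$.

Under \eqref{Rs}, the first integrand is $\lesssim\ep^{2\kappa}|z|^{\kappa-2}$ by \eqref{resolvent}, and this is integrable. In case (b), \eqref{resolvent} gives the bound $\ep^{2\kappa}|z|^{-1}$. Here we move the contour to $1/t+\partial\Sigma$, on which $|z|\gtrsim1/t$ and $\int|e^{tz}|\,|dz|\lesssim1/t$. This gives $\ep^{2\kappa}$ uniformly in $t$.
\end{proof}

\section{Passing to the limit in the nonlinear equations}
We use the following theorem of Le Merdy and Xu \cite{LX}. If $(T_t)$ is a bounded analytic semigroup of positive contractions on $L^p$, $1<p<\infty$, then $\|\sup_{t>0}|T_tg|\|_p\le C\|g\|_p$.

For large $\lambda$, the semigroup $e^{-t(A_i^*+\lambda)}$ is contractive and bounded analytic on $L^2(\Omega)$. It is positive by the Beurling--Deny criterion \cite[Chapter 2]{Ouh}: the form $a_i$ is real, and $a_i(\psi^\pm,\psi^\mp)=0$ for real $\psi\in V$. Therefore
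\begin{equation}\label{maximal}
\Big\|\sup_{0<t\le T}|e^{-tA_i^*}g|\Big\|\lesssim\|g\| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
Existence was shown in Theorem \ref{th:bounds}. Take any weak solutions of \eqref{micro} and \eqref{macro}. Let $\bar\eta_\ep$ be $\ep$ plus the sum over all solutes of the quantities $\eta_\ep$ of Theorem \ref{th:linear}. Put $e(t)=\|u^\ep(t)-u(t)\|_\Oe$ and
\[
\Lambda(t)=\Big\|\sup_{\tau\le t}|T^\ep v^\ep-v|+\int_0^t\big(|T^\ep w^\ep-w|+|T^\ep\partial_tv^\ep-\partial_tv|\big)\,d\tau\Big\|_\OG .
\]

\emph{Step 1: the surface equations.} For a.e.\ $(x,y)$, the pairs $(T^\ep v_j^\ep,T^\ep w_j^\ep)$ and $(v_j,w_j)$ solve the problem of Lemma \ref{l:ode}, with $f=r_j(T^\ep u^\ep)$ and $f=r_j(u)$ respectively. By Theorem \ref{th:bounds}, the arguments of $r_j$ stay in a fixed bounded set. Thus \eqref{ode}, Minkowski's inequality and \eqref{unfold} give
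\begin{equation}\label{Lambda}
\Lambda(t)\lesssim\|T^\ep v_I-v_I\|_\OG+\int_0^t\|T^\ep u^\ep-u\|_\OG\,d\tau\lesssim\ep+\int_0^te(\tau)\,d\tau .
\end{equation}

\emph{Step 2: the transport equations.} Fix $i$ and omit it. Let $f^\ep=\sum_jn_{ij}T^\ep\partial_tv_j^\ep$ and $f=\sum_jn_{ij}\partial_tv_j$. For $\|g\|_\Oe\le1$ put
\[
\varphi^\ep(\tau)=e^{-(t-\tau)A_\ep^*}g,\qquad\varphi(\tau)=\theta^{-1}e^{-(t-\tau)A^*}Jg,\qquad0\le\tau\le t .
\]
Test the microscopic equation with $\varphi^\ep$ and the macroscopic one with $\varphi$. Subtracting gives
\begin{align*}
(u^\ep(t)-u(t),g)_\Oe={}&(e^{-tA_\ep}u_I-e^{-tA}u_I,g)_\Oe\\
&-\int_0^t(f^\ep,T^\ep\varphi^\ep-\varphi)_\OG\,d\tau-\int_0^t(f^\ep-f,\varphi)_\OG\,d\tau .
\end{align*}
The first term is at most $\bar\eta_\ep$ in absolute value. On $\Oe$ we have $\varphi^\ep-\varphi=\mathcal R_\ep(t-\tau)^*g$. By \eqref{garding}, the gradients of $\varphi^\ep$ and $\varphi$ are bounded in $L^2$ in space and time. As $f^\ep$ is bounded, \eqref{unfold} shows that the second term is $\lesssim\bar\eta_\ep$. By \eqref{maximal}, the third is at most
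\[
\Big\|\int_0^t|f^\ep-f|\,d\tau\Big\|_\OG\ \Big\|\sup_{\tau<t}|\varphi(\tau)|\Big\|_\OG\lesssim\Lambda(t).
\]
Hence $e(t)\lesssim\bar\eta_\ep+\Lambda(t)$. With \eqref{Lambda} and Gronwall's lemma we conclude that
\[
\mathcal E_\ep\lesssim\bar\eta_\ep .
\]
Theorem \ref{th:linear} now gives (i) and \eqref{general}. The latter gives (iii) and the first bound in \eqref{rate}.

\emph{Step 3: the gradients.} In case (ii), property \eqref{Rs} holds with $s>\frac12$. Generators of analytic semigroups on Hilbert spaces have maximal $L^2$ regularity \cite{dS}. By Lemma \ref{l:reg}, the corresponding space of initial values is $V$. Since $f$ is bounded,
\[
u\in H^1(0,T;L^2(\Omega))\cap L^2(0,T;D(A))\cap C([0,T];V).
\]
Lemma \ref{l:reg} with $\ell=1$ then gives
\begin{equation}\label{utime}
\int_0^T[u]_\ep^2\,dt\lesssim\ep .
\end{equation}
Integrating by parts in $(\partial_ku,h_a)$, we see that $\Cor$ is bounded on $L^2(\Omega)$, uniformly in $\ep$. Hence $U=u+\Cor u$ satisfies $\|\partial_tU\|\lesssim\|\partial_tu\|$.

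Let $\psi=u^\ep-U$ on $\Oe$, with extension $\tilde\psi\in V$. We already know that $\sup_t\|\psi\|_\Oe\lesssim\ep$. The microscopic equation and \eqref{cons1} give
\begin{align*}
\frac12\frac d{dt}\|\psi\|_\Oe^2+a^\ep(\psi,\psi)
&=-(f^\ep,T^\ep\psi)_\OG-(\partial_tU,\psi)_\Oe-\theta(Au,\tilde\psi)+a(u,\tilde\psi)-a^\ep(U,\psi)\\
&\lesssim\ep\big(1+\|\partial_tu\|+\|Au\|\big)+\big(\ep+[u]_\ep\big)\|\psi\|_{H^1(\Oe)} .
\end{align*}
Integrate in time and use \eqref{garding}, \eqref{utime} and Young's inequality. This gives $\int_0^T\|\nabla\psi\|_\Oe^2\,dt\lesssim\ep$, which is the second bound in \eqref{rate}.

\emph{Step 4: uniqueness of the macroscopic solution.} If $u$ and $\hat u$ belong to two solutions, then (i) applies to both with the same $u^\ep$. Hence $\theta\|u(t)-\hat u(t)\|^2=\lim_{\ep\to0}\|u(t)-\hat u(t)\|_\Oe^2=0$. Lemma \ref{l:ode} then determines $v$ and $w$.
\end{proof}

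\section{Optimality of the estimates}
\begin{proof}[Proof of Theorem \ref{th:sharp}\,(i)]
Write $\xi=(\xi_1,\xi_2,\xi_3)$. If $\xi\cdot\mathbf p=0$ in $Y$ for some $\mathbf p\in\mathbb R^3$, then $\bnu\cdot\mathbf p=0$ on $\Gamma_G$. In that case $|\mathbf p|^2|Y_0|=-\int_{\Gamma_G}(\bnu\cdot\mathbf p)(y\cdot\mathbf p)=0$. Hence there is $c>0$ with $\|\xi\cdot\mathbf p\|_Y\ge c|\mathbf p|$ for all $\mathbf p$.

We omit $i$. Let $\Pi$ be the orthogonal projection in $L^2(\Oe)$ that subtracts the mean over the fluid part of each cell. Let $\mathbf p_\ep$ be the cellwise mean of $\nabla u$. By \eqref{interp}, $|I_\ep\nabla u-\mathbf p_\ep|\lesssim\Ox\nabla u$. Moreover $\Pi$ leaves $\xi^\sharp\cdot\mathbf p_\ep$ unchanged. Poincar\'e's inequality in each cell and \eqref{cor2} give
\[
\|u^\ep-u\|_\Oe\ge\|\Pi(u^\ep-u)\|_\Oe\ge c\,\ep\|\mathbf p_\ep\|-C\ep\big([u]_\ep+\|\nabla(u^\ep-u-\Cor u)\|_\Oe\big).
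\]
By \eqref{rate} and \eqref{utime}, the last term is $O(\ep^{3/2})$ in $L^2(0,T)$. The claim follows, since $\mathbf p_\ep\to\nabla u$ in $L^2((0,T)\times\Omega)$.
\end{proof}

The second part rests on the following observation. A Dirichlet patch much smaller than $\ep$ is surrounded by pure fluid in the microscopic model, but by the effective medium in the macroscopic one. The two models therefore assign different capacities to it.

\begin{proof}[Proof of Theorem \ref{th:sharp}\,(ii)]
Let $Y_0$ be a ball centred in $Z$. By symmetry $S=\sigma\,\mathrm{Id}$, and the variational characterization of $S$ gives $0<\sigma\le\theta<1$. Take $D=n_{11}=1$, $\q_D=0$, $v_I=0$ and $r(u)=(u-1)^+$. Let $u_I\in C_c^\infty(\Omega)$ be non-zero, with $0\le u_I\le1$. By the maximum principle, both problems are solved by the solutions of the linear heat equations, with zero precipitate and zero dissolution rate.

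Let $F\subset\partial\Omega$ be closed, and let $\omega$ be a closed disc inside a face, disjoint from $F$. For $k\ge0$, denote by $u^\ep[F,k]$ and $u[F,k]$ the solutions of these heat equations when $\Gamma_D=F$ and the term $k\int_\omega u\psi$ is added to the forms. Let
\[
d_\ep(F)=\|u^\ep[F,0]-u[F,0]\|_{(0,T)\times\Oe}.
\]
We need three facts.

\emph{(1) We have $\lim_{\ep\to0}\|u^\ep[F,1]-u[F,\sigma]\|_{(0,T)\times\Oe}>0$.} Since $\Cor u$ vanishes on $\partial\Omega$, the added term cancels in \eqref{residual}. The convergence in Theorem \ref{th:linear} therefore persists, and the limit equals $\sqrt\theta\,\|u[F,1]-u[F,\sigma]\|_{(0,T)\times\Omega}$. If this were zero, the common solution would satisfy two different Robin conditions on $\omega$. Its trace and its normal derivative would both vanish there. Since it is positive in $\Omega$ for $t>0$, this contradicts Hopf's lemma.

\emph{(2) There are finite unions of closed discs $F_l\subset\omega$ such that, for each fixed $\ep$,
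\[
\lim_{l\to\infty}d_\ep(F\cup F_l)=\|u^\ep[F,1]-u[F,\sigma]\|_{(0,T)\times\Oe}.
\]}
Take discs of radius $c_0l^{-2}$ centred on a square lattice of mesh $1/l$. We use the classical result on Dirichlet patches of critical size \cite{DL}. For a suitable $c_0$, the functional $\int|\nabla\psi|^2$, restricted to functions vanishing on $F_l$, converges in the sense of Mosco to $\int|\nabla\psi|^2+\int_\omega\psi^2$. This result is local near $\omega$, so it applies in $\Omega$ and in $\Oe$. The macroscopic form carries the factor $\sigma$, and so does its limit. Mosco convergence implies strong convergence of the semigroups, which proves (2).

\emph{(3) Let $x_0\in\partial\Omega\setminus F$. For fixed $\ep$, we have $d_\ep(F\cup F')\to d_\ep(F)$ as $\varrho\to0$, uniformly over closed sets $F'\subset\partial\Omega$ in the ball $B_\varrho(x_0)$.} Indeed, a point has zero capacity, so the forms converge in the sense of Mosco along every such sequence of sets.

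Now let $x_0$ be the centre of a face, $F^0=\emptyset$ and $\varrho_0=1/4$. Suppose that $F^{n-1}$ is a finite union of discs disjoint from $B_{\varrho_{n-1}}(x_0)$. Choose a disc $\omega\subset B_{\varrho_{n-1}}(x_0)\setminus\{x_0\}$. By (1), there is $\ep_n<1/n$ for which the norm in (1), with $F=F^{n-1}$, exceeds $n\mu(\ep_n)$. By (2), we can add finitely many discs in $\omega$ to obtain a set $F^n$ with
\[
d_{\ep_n}(F^n)>n\mu(\ep_n).
\]
By (3), there is $\varrho_n<\varrho_{n-1}/2$ such that $B_{\varrho_n}(x_0)$ misses $F^n$ and this inequality survives the addition of any closed subset of $B_{\varrho_n}(x_0)\cap\partial\Omega$.

The set $\Gamma_D=\{x_0\}\cup\bigcup_nF^n$ is closed, and $d_{\ep_n}(\Gamma_D)>n\mu(\ep_n)$ for all $n$. Since $d_\ep(\Gamma_D)\le\sqrt T\,\mathcal E_\ep$, the proof is complete.
\end{proof}

\end{document}
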